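\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\w}[1]{\langle #1\rangle}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\vP}{{\mathcal P}}
\newcommand{\vC}{{\mathcal C}}
\newcommand{\vR}{{\mathcal R}}
\newcommand{\vS}{{\mathcal S}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Mode stability of Kerr--anti-de Sitter]{Mode stability of Kerr--anti-de Sitter black holes in the full Hawking--Reall range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Teukolsky system of linearized gravity on a Kerr--anti-de Sitter black hole, with the boundary conditions which fix the conformal metric at infinity, has no mode with $\Im\omega\ge0$ whenever the Hawking--Reall bound holds. Graf and Holzegel obtained this under an additional smallness condition on the rotation, which they expected to be unnecessary. The range is optimal. For all subextremal parameters, we show that the number of growing modes with a given azimuthal number is finite and can change only through a stationary mode.
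\end{abstract}

\maketitle

\section{Introduction}

Consider the Kerr--anti-de Sitter metric, with the cosmological constant scaled to $-3$:
\begin{align*}
g={}&-\frac{\Delta}{\Xi^2\Sigma}(dt-a\sin^2\vartheta\,d\varphi)^2+\frac{\Sigma}{\Delta}dr^2+\frac{\Sigma}{\Delta_\vartheta}d\vartheta^2\\
&+\frac{\Delta_\vartheta\sin^2\vartheta}{\Xi^2\Sigma}\big(a\,dt-(r^2+a^2)d\varphi\big)^2 .
\end{align*}
Here $\Delta=(r^2+a^2)(1+r^2)-2Mr$, $\Sigma=r^2+a^2\cos^2\vartheta$, $\Delta_\vartheta=1-a^2\cos^2\vartheta$ and $\Xi=1-a^2$. The event horizon is located at the largest zero $r_+$ of $\Delta$, which we use as a parameter in place of $M$. The subextremal black holes, for which $\Delta'(r_+)>0$, form the set
\[
\vP=\{(a,r_+);\ 0\le a<1,\ r_+>0,\ a^2(1-r_+^2)<r_+^2(1+3r_+^2)\}.
\]
The horizon is generated by the Killing field $\partial_t+\omega_+\partial_\varphi$, where $\omega_+=a/(r_+^2+a^2)$. This field is causal in the whole exterior exactly when the Hawking--Reall bound
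\begin{equation}\label{HR}
a\le r_+^2
\end{equation}
holds. Gravitational perturbations of $g$ are described by two gauge invariant curvature components $\alpha^{[\pm2]}$, which solve the Teukolsky equations (\cite{teu,cm}). Mode stability is the absence of solutions with a frequency $\omega$ in the closed upper half-plane. It is the basic spectral condition for the linear stability of the black hole.

For the Kerr metric, growing modes were excluded by B.~F.~Whiting \cite{whi}; see \cite{ampw} for real frequencies. In the anti-de Sitter case, waves are reflected at infinity and the answer depends on the parameters. S.~W.~Hawking and H.~S.~Reall \cite{hr} proposed (\ref{HR}) as the condition for stability. For scalar fields this is supported by an energy argument. Logarithmic decay below the threshold is proved in \cite{hs}, and growing modes beyond it are constructed in \cite{dol}. For gravitational perturbations, there are data of negative canonical energy when (\ref{HR}) fails (\cite{ghiw}). On the stable side the scalar argument does not apply, because no positive conserved energy is known for the Teukolsky equations with $a\ne0$. The boundary conditions were worked out in \cite{ds}, and the computations of \cite{cdhls} indicate stability under (\ref{HR}). The closest earlier result is due to O.~Graf and G.~Holzegel \cite{gh}. They obtained mode stability under (\ref{HR}) and the additional condition
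\begin{equation}\label{slow}
a\le\frac1{20}\qquad\mbox{or}\qquad a\le\frac{r_+^2}{4},
\end{equation}
and they stated in \cite[\S1.2]{gh} the expectation that (\ref{slow}) can be removed. The purpose of this work is to remove it.

We use the formulation of \cite{gh}. By Fourier series in $\varphi$, it is enough to consider
\[
\alpha^{[+2]}=e^{-i\omega t+im\varphi}\,\frac{u_2}{r\Delta},\qquad
\overline{\alpha^{[-2]}}=e^{-i\omega t+im\varphi}\,\frac{\Delta u_{-2}}{r},\qquad m\in{\mathbb Z},
\]
where $u_{\pm2}$ depend on $x=1/r\in\,]0,x_+[$, $x_+=1/r_+$, and on $c=\cos\vartheta$. Put $\sigma=\Xi\omega$, $q=1+a^2$, $\nu=a(a\sigma-\Xi m)$ and
\begin{align*}
Q(x)&=1+qx^2-2Mx^3+a^2x^4, & K(x)&=\sigma+\nu x^2,\\
p(c)&=(1-c^2)(1-a^2c^2), & \eta(c)&=\Xi m-a\sigma(1-c^2).
\end{align*}
Thus $Q>0$ on $[0,x_+[$, $Q(x_+)=0$ and $Q'(x_+)<0$. The Teukolsky equations become $L_s(\sigma)u_s=A(\sigma)u_s$, $s=\pm2$, with
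\begin{align}
L_s(\sigma)&=\partial_xQ\partial_x+\frac{(K+\frac{is}2Q')^2}{Q}-2isK'+\frac32Q'',\label{L}\\
A(\sigma)&=-\partial_cp\,\partial_c+\frac{(\eta-p')^2}{p}+4\eta'-\frac32p''.\label{A}
\end{align}
Fixing the conformal class of the metric at infinity couples the two equations. With $\chi=Q(1+a^2x^2)^{-3/2}=1+O(x^2)$, the conditions are
\begin{equation}\label{bc}
\chi(u_2-u_{-2})\to0,\qquad \partial_x\big(\chi(u_2+u_{-2})\big)\to0
\end{equation}
in $L^2(dc)$ as $x\to0$. Regularity at the future event horizon means that
\begin{equation}\label{reg}
Q^{s/2}e^{-i\phi}u_s\ \mbox{ is smooth up to }x=x_+,\qquad \phi(x)=\int_0^x\frac KQ .
\end{equation}
A \emph{mode} is a non-zero solution $(u_2,u_{-2})$ satisfying (\ref{bc}) and (\ref{reg}), such that the $e^{im\varphi}u_s$ are smooth functions of spin weight $2$. It is \emph{growing} if $\Im\omega>0$ and \emph{stationary} if $\omega=m\omega_+$.

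\begin{theorem}\label{th1}
Let $0\le a<1$, $r_+>0$ and $a\le r_+^2$. Then there is no mode with $\Im\omega\ge0$.
\end{theorem}

The range in Theorem \ref{th1} is optimal. Indeed, O.~Graf \cite[Theorem 1.1]{gr} showed that every path in $\vP$ from $\{a<r_+^2\}$ to $\{a>r_+^2\}$ contains parameters with a stationary mode. The conclusion therefore fails somewhere in each neighborhood of each point of the curve $a=r_+^2$. We point out that Theorem \ref{th1} is a statement on modes of the Teukolsky system; decay estimates for general solutions are not considered here.

Our second result holds without (\ref{HR}). Denote by $N_m(a,r_+)$ the number of growing modes with azimuthal number $m$, counted with the multiplicity defined in Section 4.

\begin{theorem}\label{th2}
Fix $m\in{\mathbb Z}$.

(a). For each $(a,r_+)\in\vP$, the modes with azimuthal number $m$ have only finitely many frequencies in $\{\Im\omega\ge0\}$. These frequencies are bounded uniformly on compact subsets of $\vP$, and $N_m(a,r_+)$ is finite.

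(b). $N_m$ is constant along any path in $\vP$ on which there is no stationary mode with azimuthal number $m$.
\end{theorem}

\begin{cor}\label{cor}
No subextremal Kerr--anti-de Sitter black hole has an axisymmetric mode with $\Im\omega\ge0$.
\end{cor}

We shall use two results of Graf and Holzegel, neither of which depends on (\ref{slow}). The first consists of parts (1) and (2a) of their main theorem (\cite[\S1.2]{gh}). The second is a case of their theorem on Schwarzschild--anti-de Sitter black holes with $r_+\ge M$ (\cite[\S1.3]{gh}).
\begin{itemize}
\item[(F1)] \emph{For every $(a,r_+)\in\vP$, a mode with real frequency satisfies $\omega=m\omega_+\ne0$.}
\item[(F2)] \emph{For $(a,r_+)=(0,1)$, where $M=1$, there is no growing mode.}
\end{itemize}

The scheme of the proof has a parallel in the work of X.~P.~Wang \cite{wang} on dissipative Schr\"odinger operators. Its guiding idea is that the count of complex eigenvalues is decided at the threshold. Once the rest of the real axis and the high energies are under control, the count is finite, it is preserved under perturbation while the threshold is a regular point, and new eigenvalues come only from threshold states. Here the horizon provides the dissipation, and $m\omega_+$, where the flux through the horizon changes sign, plays the role of the threshold. Deformation arguments for black holes go back at least to \cite{hw}, and one is used in \cite[\S1.3]{gh}.

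Two points are new. The first is the regularity of the threshold under (\ref{HR}) alone. It follows from explicit comparison functions for (\ref{L}) and (\ref{A}), which give opposite bounds on the separation constant; the two bounds coincide on the curve $a=r_+^2$. The second is that no mode can enter the upper half-plane from infinity during a deformation. This needs a proof, since stable trapping produces large frequencies exponentially close to the real axis (see \cite{gan} for scalar fields). We avoid the analysis of trapping by replacing the angular eigenvalue with a real quadratic polynomial in $\sigma$, along which the radial problem is non-trapping.

Section 2 contains the separation of variables and the exclusion of stationary modes. Theorem \ref{th2} (a) is proved in Section 3, and the remaining statements in Section 4. The Appendix gives the Teukolsky--Starobinsky identities in the form needed in Section 3.

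\medskip
\noindent{\bf Notation.} The scalar product $\w{\cdot,\cdot}$ is that of $L^2(]-1,1[,dc)$, linear in the second factor. We write $\sigma_+=\Xi m\omega_+$, so that $K(x_+)=(1+a^2x_+^2)(\sigma-\sigma_+)$, and $W[Y,Z]=Q(YZ'-Y'Z)$.

\section{Absence of stationary modes}

Fix $m$. One has $A(\sigma)=A(0)+\sigma v_1+\sigma^2v_2$, where
\begin{equation}\label{v}
v_1=8ac-\frac{2a(\Xi m-p')}{1-a^2c^2},\qquad v_2=\frac{a^2(1-c^2)}{1-a^2c^2}\in[0,a^2]
\end{equation}
are real and bounded. We realize $A(0)$ as the Friedrichs extension from $C_0^\infty(]-1,1[)$. It is bounded from below by $-\Xi\,\partial_c(1-c^2)\partial_c-12$, so its resolvent is of trace class. The operator $A(\sigma)$ has the same domain and is selfadjoint for real $\sigma$.

Let $\vS(\sigma,\lambda)$ be the Wronskian at $c=0$ of the two solutions of $A(\sigma)S=\lambda S$ which are asymptotic to $(1\mp c)^{|m\pm2|/2}$ as $c\to\pm1$. It vanishes exactly when $\lambda$ is an eigenvalue of $A(\sigma)$. The eigenfunction, multiplied by $e^{im\varphi}$, is then a smooth function of spin weight $2$.

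The substitution $Y=Q^{-s/2}e^{i\phi}F$ transforms $L_s(\sigma)Y=\lambda Y$ into
\begin{equation}\label{F}
QF''+\big((1-s)Q'+2iK\big)F'+\Big(\frac{3-s}2Q''-(2s-1)iK'-\lambda\Big)F=0 .
\end{equation}
We call $Y$ \emph{regular} if $F$ is smooth up to $x_+$. This point is a regular singular point of (\ref{F}), with exponents $0$ and
\[
\beta_s=s-2iK(x_+)/Q'(x_+).
\]
Let $F_s$ be the Frobenius solution $\sum_{n\ge0}f_n(x_+-x)^n$ with $f_0=1/\Gamma(1-\beta_s)$. This standard normalization cancels the poles created by the factor $n(n-\beta_s)$ in the recursion for $f_n$, so $F_s$ is entire in $(\sigma,\lambda)$. It spans the space of smooth solutions, with one exception. If $\beta_s$ is a positive integer and no logarithm occurs, then $F_s\equiv0$ and all solutions are smooth. For $\Im\sigma\ge0$ one has $\Re\beta_s\le s$, so the exception can occur only for $s=2$. With $Y^0_s=Q^{-s/2}e^{i\phi}F_s$, set
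\[
\vR(\sigma,\lambda)=(Y_2^0Y_{-2}^0)'(0).
\]
The functions $\vR$ and $\vS$ are continuous on $\vP\times\bC^2$ and entire in $(\sigma,\lambda)$.

\begin{lemma}\label{red}
Let $\Im\sigma\ge0$.

(a). $\vR(\sigma,\lambda)=0$ if and only if there are non-zero regular solutions $Y_s$ of $L_s(\sigma)Y_s=\lambda Y_s$, $s=\pm2$, such that
\begin{equation}\label{bcY}
Y_2(0)=Y_{-2}(0),\qquad Y_2'(0)=-Y_{-2}'(0).
\end{equation}

(b). There is a mode with frequency $\sigma/\Xi$ and azimuthal number $m$ if and only if $\vR(\sigma,\lambda)=\vS(\sigma,\lambda)=0$ for some $\lambda\in\bC$.
\end{lemma}

\begin{proof}
(a). If $F_2\not\equiv0$, the regular solutions are the multiples of $Y_s^0$, and $\vR$ is the determinant of the system (\ref{bcY}). If $F_2\equiv0$, then $\vR=0$. In this case we take $Y_{-2}=Y_{-2}^0$ and define $Y_2$ by the Cauchy data (\ref{bcY}); it is automatically regular.

(b). A common zero gives the mode $u_s=Y_s(x)S(c)$. Conversely, let $(u_2,u_{-2})$ be a mode. By Keldysh's theorem (\cite[Chapter V]{gk}), the root vectors of a bounded perturbation of a selfadjoint operator with trace class resolvent are complete. Hence $A(\sigma)^*$ has a root vector $h$, with some eigenvalue $\bar\lambda$, such that the pair $Y_s(x)=\w{h,u_s(x,\cdot)}$ is not identically zero. Choose such an $h$ of minimal height. Then $(A(\sigma)^*-\bar\lambda)h$ is orthogonal to all $u_s(x,\cdot)$, which gives $L_s(\sigma)Y_s=\lambda Y_s$. The $Y_s$ are regular by (\ref{reg}). They are smooth at the ordinary point $x=0$, and (\ref{bc}) gives (\ref{bcY}). In particular neither of them is zero, and (a) applies.
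\end{proof}

We now take $\sigma=\sigma_+$. As in \cite{gh}, stationary modes will be excluded by an elliptic estimate. The radial equations give an upper bound on $\lambda$.

\begin{lemma}\label{rad}
Let $(a,r_+)\in\vP$, $\lambda\in\bR$ and $\vR(\sigma_+,\lambda)=0$. Assume that
\begin{equation}\label{d}
d:=q^2+12a^2+12r_+^2\sigma_+^2-\lambda^2+4i\sigma_+\big(2r_+(\lambda-q)+3M\big)\ne0 .
\end{equation}
Then
\begin{equation}\label{upper}
\lambda\le\sigma_+^2+\max\{q-6r_+^2,\ -3r_+^2-a^2r_+^{-2}\}.
\end{equation}
\end{lemma}

\begin{proof}
Here $K=\sigma_+(1-r_+^2x^2)$, so $\phi$ is smooth on $[0,x_+]$. Let $Y_{\pm2}$ be given by Lemma \ref{red} (a), and let $F=Qe^{-i\phi}Y_2$. At $x_+$, equation (\ref{F}) with $s=2$ and its derivative read
\begin{align*}
(\tfrac12Q''-3iK'-\lambda)F-Q'F'&=0,\\
(\tfrac12Q'''-3iK'')F-(\tfrac12Q''+iK'+\lambda)F'&=0 .
\end{align*}
The determinant of this system is $-d$, as one sees from the identities
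\[
\tfrac14Q''^2-\tfrac12Q'Q'''+\tfrac12QQ''''=q^2+12a^2,\qquad Q''-3Q'/x=6Mx-4q .
\]
Therefore $F(x_+)=F'(x_+)=0$. It follows that both $Y_2$ and $Y_{-2}$ are smooth on $[0,x_+]$ and vanish at $x_+$. Multiply the equation for $Y_s$ by $\overline{Y_s}$, integrate, take the real part and sum over $s$. The boundary terms at $0$ cancel by (\ref{bcY}), and we obtain
\begin{equation}\label{energy}
\sum_{s=\pm2}\int_0^{x_+}\Big(Q|Y_s'|^2+\Big(U+\lambda-\frac{K^2}Q\Big)|Y_s|^2\Big)dx=0,
\qquad U=\frac{Q'^2}{Q}-\frac32Q''.
\end{equation}

Put $\tau=r_+x\in[0,1]$, $\mu_1=qr_+^{-2}$ and $\mu_2=a^2r_+^{-4}$. Then
\begin{equation}\label{Qtau}
Q=(1-\tau^3)+\mu_1(\tau^2-\tau^3)+\mu_2(\tau^4-\tau^3),
\end{equation}
and hence
\[
Q-(1-\tau^2)^2=\tau^2(1-\tau)\big(\mu_1+2+(1-\mu_2)\tau\big).
\]
The last factor is affine in $\tau$. It is positive at $\tau=0$ and equals $-Q'(x_+)/r_+>0$ at $\tau=1$. Thus
\begin{equation}\label{KQ}
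K^2/Q\le\sigma_+^2 .
\end{equation}

To estimate the remaining terms of (\ref{energy}), we use the function
\[
Z=P/Q,\qquad P=(1-\tau)^2(1+2\tau).
\]
It is smooth on $[0,x_+]$ and positive except for a simple zero at $x_+$, and $Z'(0)=0$. One has
\[
(QZ')'-UZ=jZ,\qquad j=P^{-1}\big(QP''-Q'P'+\tfrac12Q''P\big).
\]
The product $Pj$ is linear in $Q$. The three brackets in (\ref{Qtau}) contribute to $r_+^{-2}Pj$ the terms $-3(1-\tau)^2(2+\tau)$, $(1-\tau)^3$ and $-3\tau(1-\tau)^2$, respectively. Consequently
\begin{equation}\label{j}
j=\frac{1-\tau}{1+2\tau}\,(q-6r_+^2)+\frac{3\tau}{1+2\tau}\,(-3r_+^2-a^2r_+^{-2}),
\end{equation}
which is a convex combination of the two numbers in (\ref{upper}). For $Y=Y_{\pm2}$ the quotient $Y/Z$ is smooth, and $QZZ'|Y/Z|^2$ vanishes at both ends of the interval. An integration by parts gives
\[
\int_0^{x_+}\big(Q|Y'|^2+U|Y|^2\big)dx=\int_0^{x_+}\big(QZ^2|(Y/Z)'|^2-j|Y|^2\big)dx .
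\]
Together with (\ref{energy}) and (\ref{KQ}), this shows that $\lambda\le\sigma_+^2+\max j$.
\end{proof}

The angular equation gives the opposite bound.

\begin{lemma}\label{ang}
Let $0<a<1$, $m\ne0$, and let $\sigma$ be real with $-(1+a)\le\sigma/m\le1-a$. Then every eigenvalue $\lambda$ of $A(\sigma)$ satisfies
\begin{equation}\label{lower}
\lambda>\sigma^2+q-6a .
\end{equation}
\end{lemma}

\begin{proof}
By the symmetry $(m,\sigma,c)\to(-m,-\sigma,-c)$ we may assume $m\ge1$. We show that $\w{S,A(\sigma)S}-\sigma^2>q-6a$ for every normalized $S$ in the form domain. The left side is concave in $\sigma$, because $v_2\le1$. It is therefore enough to consider the two ends of the interval. They are given by $a\sigma=b(1-b)m$ with $b=\pm a$, and there
\[
\sigma^2=(1-b)^2m^2,\qquad \eta=(1-b)m(1+bc^2).
\]
For real exponents with $e_1+e_2+e_3+e_4=-1$, put
\[
S_*=(1-c)^{e_1}(1+c)^{e_2}(1-bc)^{e_3}(1+bc)^{e_4},\qquad J=\frac{A(\sigma)S_*}{S_*},
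\]
where $A(\sigma)$ acts as a differential expression.

The function $J$ is rational. It is bounded at infinity, since $-(pS_*')'/S_*=2a^2c^2+O(1)$ and the potential in (\ref{A}) is $-2a^2c^2+O(1)$. Its poles are at most simple and lie at the zeros $(c_1,\dots,c_4)=(1,-1,1/b,-1/b)$ of $p$. The residue at $c_l$ is $p'(c_l)(\rho_l^2-e_l^2)$, where $\rho_l=1-\eta(c_l)/p'(c_l)$. From $p'(\pm1)=\mp2\Xi$ and $p'(\pm1/b)=\pm2\Xi/b$ we get
\[
\rho_1=\rho_4=1+\frac m2,\qquad \rho_2=\rho_3=1-\frac m2 .
\]
Finally,
\[
J(0)=\sigma^2+3q+e_1+e_2+a^2(e_3+e_4)-\big(e_2-e_1+b(e_4-e_3)\big)^2 .
\]
These data determine $J$.

If $m\ge2$, take $(e_1,\dots,e_4)=(\frac m2+1,\frac m2-1,-\frac m2,-\frac m2-1)$. The only pole is $1/b$, and for $|c|<1$,
\[
J-\sigma^2=-4b+(m-1)\,\Xi\,\frac{1+bc}{1-bc}>-4a+(1-a)^2=q-6a .
\]
If $m=1$, take $(e_1,\dots,e_4)=(\frac32,\frac12,-\frac32,-\frac32)$. Again the only pole is $1/b$, and for $|c|<1$,
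\[
J-\sigma^2=4a^2+\frac{4\Xi}{1-bc}>4a^2+4(1-a)\ge3>q-6a .
\]

For $S\in C_0^\infty(]-1,1[)$, Jacobi's ground state substitution gives
\[
\w{S,A(\sigma)S}=\int_{-1}^1pS_*^2|(S/S_*)'|^2dc+\w{S,JS}\ge\w{S,JS}.
\]
Since $J$ is bounded on $[-1,1]$, the inequality extends to the form domain. The lemma follows.
\end{proof}

\begin{prop}\label{stat}
Under the condition (\ref{HR}), there is no stationary mode.
\end{prop}

\begin{proof}
Suppose that there is one. By (F1), $\sigma_+\ne0$, so $a>0$ and $m\neq0$. By Lemma \ref{red}, $\vR(\sigma_+,\lambda)=0$ for some eigenvalue $\lambda$ of $A(\sigma_+)$, which is real. Condition (\ref{HR}) is equivalent to
\[
\frac{\sigma_+}m=\frac{a(1-a^2)}{r_+^2+a^2}\le1-a .
\]
Hence (\ref{lower}) holds with $\sigma=\sigma_+$. In particular $\lambda>-4a$, since $q\ge2a$.

Let us check (\ref{d}). If $\Im d=0$, then $\lambda<q$. Thus $\lambda^2\le\max\{q^2,16a^2\}\le q^2+12a^2$, and $\Re d>0$. So $d\ne0$ in all cases, and (\ref{upper}) holds. But (\ref{HR}) gives
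\[
q-6r_+^2\le q-6a,\qquad -3r_+^2-a^2r_+^{-2}\le-2r_+^2-2a\le-4a\le q-6a .
\]
Therefore $\lambda\le\sigma_+^2+q-6a$, which contradicts (\ref{lower}).
\end{proof}

\begin{rmk}
On the curve $a=r_+^2$ the right sides of (\ref{upper}) and (\ref{lower}) are equal. At its end point $a=r_+=1$, the function (\ref{j}) is constant and $Z$ is an exact ground state.
\end{rmk}

\section{Finiteness of the number of growing modes}

From any point of $\vP$ one can reach $(0,1)$ by first lowering $a$ to $0$ with $r_+$ fixed, and then moving $r_+$ linearly to $1$. We call this the \emph{standard path}. It stays in $\vP$, and it preserves (\ref{HR}). Throughout this section, $m$ is fixed and $(a,r_+)$ ranges over a compact set $\vC\subset\vP$. Enlarging $\vC$, we assume that it contains the standard path of each of its points. We fix $\epsilon>0$ such that
\begin{equation}\label{eps}
2\epsilon(1+x_+^2)\le\Xi\qquad\mbox{on }\vC .
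\end{equation}
Constants may depend on $m$, $\vC$ and $\epsilon$.

The first lemma expresses the dissipation at the horizon. It adapts the conservation law behind (F1) to values of $\lambda$ which need not be angular eigenvalues.

\begin{lemma}\label{real}
There is $C_0\ge1$ such that $\vR(\sigma,\lambda)\ne0$ for all real $\sigma$ and $\lambda$ with $\lambda\ge C_0(1+a|\sigma|)$.
\end{lemma}

\begin{proof}
For $\sigma=\sigma_+$ this follows from Lemma \ref{rad}: if $\lambda$ is large, then $\Re d<0$ and (\ref{upper}) fails. Let $\sigma\ne\sigma_+$, and use the notation of Theorem \ref{thA}. With $\varrho=1+a|\sigma|$ one has $\nu=O(\varrho)$ and $\sigma\nu=O(\varrho^2)$. By (\ref{D}),
\[
D=\lambda^4+O(\varrho^2\lambda^2+\varrho^4).
\]
So for $C_0$ large, $D>0$ and $\det T>0$.

Suppose that $\vR(\sigma,\lambda)=0$, and let $Y_{\pm2}$ be given by Lemma \ref{red} (a). Since $TY_2$ is regular, $TY_2=\gamma Y_{-2}$ for some $\gamma\in\bC$. By (\ref{bcY}), $\gamma$ is an eigenvalue of the matrix (\ref{T}) with the sign of its second row reversed. This gives $(\gamma+12iM\sigma)^2=D$, and therefore $\Re\gamma\ne0$. Evaluating at $x=0$, we find
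\[
W[Y_2,\overline{TY_2}]=-2\bar\gamma\,\Re\big(Y_2(0)\overline{Y_2'(0)}\big).
\]
This number is either zero or has a non-zero real part. By (\ref{flux}) it is non-zero and purely imaginary, a contradiction.
\end{proof}

The second lemma is a non-trapping estimate. It uses the classical WKB device of integrating along a complex path on which the solution is dominant (\cite[Chapter 6]{olv}).

\begin{lemma}\label{wkb}
For every $B>0$ there is $R>0$ such that $\vR(\sigma,\lambda)\ne0$ whenever $\Im\sigma\ge0$, $|\sigma|\ge R$ and
\[
|\lambda-\theta\sigma^2|\le B|\sigma|\qquad\mbox{for some }\theta\in[0,a^2+\epsilon].
\]
\end{lemma}

\begin{proof}
All choices below are uniform on the compact set of parameters $(a,r_+,\theta)$. Let $\kappa=1+a^2x^2$. On $[0,x_+]$ one has $0\le Q\le\kappa(1+x^2)$, so (\ref{eps}) gives
\[
\kappa^2-\theta Q\ge\kappa\big(\Xi-\epsilon(1+x^2)\big)\ge\Xi/2 .
\]
Choose a small convex complex neighborhood $\Omega$ of $[0,x_+]$ in which $x_+$ is the only zero of $Q$, the function $\zeta=(\kappa^2-\theta Q)^{1/2}$ is holomorphic, and $\zeta$ and $\kappa+\zeta$ are bounded away from zero.

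The functions $F_s$ are holomorphic in $\Omega$. For $|\sigma|$ large, $|\beta_s|$ is large and $\Re\beta_s\le2$, so $F_s(x_+)\ne0$. By (\ref{F}) and $K=\sigma\kappa+O(1)$, the function $y=F_s'/(\sigma F_s)$ satisfies
\[
Qy'=-\sigma(Qy^2+2i\kappa y-\theta)+O(1+|y|).
\]
The quadratic expression vanishes at the holomorphic function $y_0=-i\theta/(\kappa+\zeta)$, and $Qy_0+i\kappa=i\zeta$. Hence $z=y-y_0$ satisfies
\begin{equation}\label{ric}
Qz'=-\sigma(2i\zeta z+Qz^2)+O(1+|z|).
\end{equation}
In particular $z(x_+)=O(|\sigma|^{-1})$.

Consider the path $x(t)$, $t\le0$, defined by
\[
\dot x=-e^{i\psi}Q(x)/\zeta(x),\qquad x(0)=0 .
\]
For $\psi=0$ it lies in $[0,x_+[$ and tends to $x_+$ as $t\to-\infty$. The point $x_+$ is a hyperbolic source of this flow, because $Q'(x_+)<0$. Hence there is $\psi_0\in\,]0,\pi/4[$ such that for $|\psi|\le\psi_0$ the path stays in $\Omega$ and still tends to $x_+$. Take $\psi=\psi_0$ if $\Re\sigma\ge0$, and $\psi=-\psi_0$ otherwise. Then $\Im(e^{i\psi}\sigma)\ge|\sigma|\sin\psi_0$. Along the path, (\ref{ric}) gives, wherever $z$ is finite and non-zero,
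\[
\frac{d|z|}{dt}\le-2|\sigma|\,|z|\sin\psi_0+C|\sigma|\,|z|^2+C(1+|z|).
\]
Fix $\delta>0$ with $C\delta<\sin\psi_0$ and $\delta^2<\Xi/2$. For $|\sigma|$ large, the right side is negative when $|z|=\delta$, and $|z|<\delta$ near $t=-\infty$. So $|z|<\delta$ on the whole path, and $F_s$ has no zero on it. At $x=0$ we obtain $Y_s^0(0)\ne0$ and
\[
\Big|\frac{(Y_s^0)'(0)}{\sigma Y_s^0(0)}-i\zeta(0)\Big|<\delta<\zeta(0),\qquad s=\pm2 .
\]
The sum of the two logarithmic derivatives is therefore not zero, which means that $\vR(\sigma,\lambda)\ne0$.
\end{proof}

Lemmas \ref{real} and \ref{wkb} together control the whole boundary of the upper half-plane when $\lambda$ is a suitable polynomial in $\sigma$.

\begin{prop}\label{poly}
Let $\ell(\sigma)=\ell_0+\ell_1\sigma+\ell_2\sigma^2$ have real coefficients, with
\[
0\le\ell_2\le a^2+\epsilon\qquad\mbox{and}\qquad \ell(\sigma)\ge C_0(1+|\sigma|)\ \mbox{ for }\sigma\in\bR .
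\]
Then $\vR(\sigma,\ell(\sigma))\ne0$ for $\Im\sigma\ge0$.
\end{prop}

\begin{proof}
We deform the entire function $\sigma\mapsto\vR(\sigma,\ell(\sigma))$ in three steps.
\begin{enumerate}
\item Replace $a$ by $ta$ and $\ell(\sigma)$ by $\ell(t\sigma)$, and let $t$ decrease from $1$ to $0$. Note that $t^2\ell_2\le(ta)^2+\epsilon$ and that $\ell(t\sigma)\ge C_0(1+ta|\sigma|)$ on $\bR$.
\item With $a=0$, move $r_+$ to $1$.
\item Increase the constant $\ell_0\ge C_0$ to a value $n(n+1)-1$, where $n\ge\max\{2,|m|\}$ is an integer.
\end{enumerate}
The parameters stay in $\vC$. By Lemma \ref{real}, there is no real zero at any stage. By Lemma \ref{wkb}, the zeros in the upper half-plane stay in a fixed disk. By Rouch\'e's theorem, their number does not change.

For $a=0$, the operator $A(\sigma)=-\partial_c(1-c^2)\partial_c+(m+2c)^2/(1-c^2)+3$ does not depend on $\sigma$. Its eigenfunctions are the spin-weighted spherical harmonics, and $n(n+1)-1$ is one of its eigenvalues. At the end of the deformation, a zero with $\Im\sigma>0$ would thus give a growing mode for $(a,r_+)=(0,1)$. By (F2), there is none.
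\end{proof}

\noindent{\bf Proof of Theorem \ref{th2} (a).}
Let $\vR(\sigma_0,\lambda_0)=\vS(\sigma_0,\lambda_0)=0$ with $\Im\sigma_0\ge0$, and let $S$ be a normalized eigenfunction of $A(\sigma_0)$ for $\lambda_0$. Then
\[
\lambda_0=\theta_0+\theta_1\sigma_0+\theta_2\sigma_0^2,
\]
where $\theta_0=\w{S,A(0)S}$, $\theta_1=\w{S,v_1S}$ and $\theta_2=\w{S,v_2S}$ are real. They satisfy $\theta_0\ge-12$, $|\theta_1|\le C_1$ and $0\le\theta_2\le a^2$. Put
\[
\ell(\sigma)=\theta_0+\theta_1\sigma+\theta_2\sigma^2+\epsilon(\sigma-\sigma_0)(\sigma-\overline{\sigma_0}).
\]
This polynomial has real coefficients, its leading coefficient lies in $[0,a^2+\epsilon]$, and $\vR(\sigma_0,\ell(\sigma_0))=0$. By Proposition \ref{poly}, there must be a real $\sigma$ with $\ell(\sigma)<C_0(1+|\sigma|)$. With $C_2=C_0+C_1$, it follows that
\[
\theta_0<C_0+C_2|\sigma|-\epsilon|\sigma-\sigma_0|^2\le C_0+C_2|\sigma_0|+\frac{C_2^2}{4\epsilon}.
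\]
Hence $|\lambda_0-\theta_2\sigma_0^2|\le C(1+|\sigma_0|)$. Lemma \ref{wkb} now bounds $\sigma_0$, and therefore $\lambda_0$. We have found $R_0$ such that, for all parameters in $\vC$,
\begin{equation}\label{bound}
\vR(\sigma,\lambda)=\vS(\sigma,\lambda)=0,\ \ \Im\sigma\ge0\quad\Longrightarrow\quad|\sigma|+|\lambda|<R_0 .
\end{equation}

Fix the parameters, and let $X$ be an irreducible component of the analytic set $\{\vR=\vS=0\}\subset\bC^2$ which meets $\{\Im\sigma\ge0\}$. By (\ref{bound}), $|e^{-i\sigma}|$ attains its maximum on $X$, so $\sigma$ is constant on $X$. By (\ref{bound}) again, $X$ is compact, hence a point. The components form a locally finite family, so only finitely many common zeros satisfy $\Im\sigma\ge0$. The result follows from Lemma \ref{red} (b). \qed

\section{Number of growing modes under deformation}

We have just seen that the zeros of the holomorphic map $(\vR,\vS):\bC^2\to\bC^2$ in $\{\Im\sigma>0\}$ are isolated and finite in number. Each has a local degree, which is a positive integer. We define $N_m(a,r_+)$ as the sum of these degrees. By Lemma \ref{red}, $N_m=0$ if and only if there is no growing mode with azimuthal number $m$.

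\medskip
\noindent{\bf Proof of Theorem \ref{th2} (b).}
Choose a compact set $\vC$ as in Section 3 which contains the path, and let
\[
{\mathcal O}=\{(\sigma,\lambda)\in\bC^2;\ \Im\sigma>0,\ |\sigma|+|\lambda|<R_0\}.
\]
By (\ref{bound}), $N_m$ counts the zeros of $(\vR,\vS)$ in $\mathcal O$, and a zero on $\partial\mathcal O$ must have $\sigma\in\bR$. Such a zero gives a mode with real frequency. This mode is stationary by (F1), which is excluded by assumption. Thus $N_m$ is the Brouwer degree on $\mathcal O$ of a continuous family of maps without zeros on $\partial\mathcal O$, and it is constant. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{th1}.}
The assumptions imply $(a,r_+)\in\vP$. Real frequencies are excluded by (F1) and Proposition \ref{stat}. The standard path from $(a,r_+)$ to $(0,1)$ satisfies (\ref{HR}) at each point, so it carries no stationary mode. By Theorem \ref{th2} (b) and (F2),
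\[
N_m(a,r_+)=N_m(0,1)=0
\]
for every $m\in{\mathbb Z}$. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor}.}
For $m=0$, (F1) excludes all real frequencies at every point of $\vP$. Theorem \ref{th2} (b) therefore applies to every standard path, and $N_0=0$ on $\vP$ by (F2). \qed

\appendix
\section{The radial Teukolsky--Starobinsky identities}

The identities below are classical for the Kerr metric (\cite{tp}); see \cite{ds,gh} for the anti-de Sitter case. The quantity $D$ is the square of the angular Teukolsky--Starobinsky constant in \cite[(2.22)]{ds}, whose separation constant is our $\lambda-q$. We include a proof because $\lambda$ must be arbitrary in Lemma \ref{real}. Put $\lambda_\pm=\lambda\pm q$, $E=\lambda_+\lambda_--12a^2$ and
\begin{align*}
T_0&=8\sigma^4-8\sigma^2\lambda+E+20\sigma\nu,\\
T_1&=8\sigma^3-4\sigma\lambda_++8\nu,\\
T_2&=8\sigma^5-4\sigma^3(\lambda_++2\lambda_-)+2\sigma(E+\lambda_-^2)+32\sigma^2\nu-12\nu\lambda_- .
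\end{align*}
Expanding $D:=T_0^2-T_1T_2$, one finds
\begin{equation}\label{D}
\begin{split}
D={}&E^2+96\lambda_-(a^2\sigma^2+\nu^2)\\
&-8\sigma\nu(3\lambda_+\lambda_-+2\lambda_-^2+36a^2)+144\sigma^2\nu^2 .
\end{split}
\end{equation}

\begin{theorem}\label{thA}
Let $Y=Q^{-1}e^{i\phi}F$ solve $L_2(\sigma)Y=\lambda Y$, and set $TY=Qe^{i\phi}F^{(4)}$.

(a). One has $L_{-2}(\sigma)TY=\lambda TY$, and $TY$ is regular if $Y$ is. On the Cauchy data $(Y(0),Y'(0))$, the map $T$ has the matrix
\begin{equation}\label{T}
\begin{pmatrix}T_0-12iM\sigma&iT_1\\-iT_2&T_0+12iM\sigma\end{pmatrix}.
\end{equation}
In particular $\det T=D+144M^2\sigma^2$.

(b). Let $\sigma\ne\sigma_+$ and $\lambda$ be real, and let $Y\neq0$ be regular. Then $F(x_+)\ne0$, and $W[Y,\overline{TY}]$ is the constant
\begin{equation}\label{flux}
W[Y,\overline{TY}]=\frac{|F|^2\det T}{2iK(Q'^2+4K^2)}\bigg|_{x=x_+}.
\end{equation}
\end{theorem}

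\begin{proof}
(a). Differentiating (\ref{F}) with $s=2$ a total of $n$ times gives
\begin{align*}
0={}&QF^{(n+2)}+\big((n-1)Q'+2iK\big)F^{(n+1)}\\
&+\big(\tfrac12(n^2-3n+1)Q''+(2n-3)iK'-\lambda\big)F^{(n)}\\
&+n(n-4)\Big[\big(\tfrac16(n-2)Q'''+iK''\big)F^{(n-1)}+(n-1)(n-5)a^2F^{(n-2)}\Big].
\end{align*}
For $n=4$ the last line vanishes, and what remains is (\ref{F}) with $s=-2$ for the function $F^{(4)}$. For $n=0,\dots,3$ and $x=0$, the numbers $g_n=F^{(n)}(0)$ satisfy
\begin{align*}
g_2&=-2i\sigma g_1+\lambda_-g_0,\\
g_3&=-2i\sigma g_2+\lambda_+g_1+6(i\nu+M)g_0,\\
g_4&=-2i\sigma g_3+\lambda_+g_2+8i\nu g_1-12a^2g_0,\\
g_5&=-2i\sigma g_4+\lambda_-g_3+6(i\nu-M)g_2-12a^2g_1 .
\end{align*}
The Cauchy data of $Y$ are $(g_0,g_1+i\sigma g_0)$, and those of $TY$ are $(g_4,g_5+i\sigma g_4)$. Substitution gives (\ref{T}).

(b). The exponent $\beta=\beta_2$ is not real. Hence $F(x_+)\ne0$, and there is a second solution $\tilde Y$ whose factor $\tilde F$ is $(x_+-x)^\beta$ times a holomorphic function equal to $1$ at $x_+$. Wronskians of solutions are constant, so
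\[
\det T=\frac{W[TY,T\tilde Y]}{W[Y,\tilde Y]}=Q^4\,\frac{F^{(4)}\tilde F^{(5)}-F^{(5)}\tilde F^{(4)}}{F\tilde F'-F'\tilde F}.
\]
Let $x\to x_+$. With all functions evaluated at $x_+$, we get
\begin{equation}\label{F4}
\det T=\frac{F^{(4)}}F\prod_{n=1}^4Q'\cdot(\beta-n)=-4iK(Q'^2+4K^2)(Q'+iK)\frac{F^{(4)}}F .
\end{equation}
For real $\sigma$, the operators $L_2(\sigma)$ and $L_{-2}(\sigma)$ are complex conjugates. So $\overline{TY}$ solves the same equation as $Y$, and
\[
W[Y,\overline{TY}]=Q\big(F\overline{F^{(5)}}-F'\overline{F^{(4)}}\big)+2(Q'-iK)F\overline{F^{(4)}}
\]
is constant. Evaluating at $x_+$ and inserting (\ref{F4}) gives (\ref{flux}).
\end{proof}

\end{document}
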